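# Tight Size Bounds for Decision Diagrams of Threshold Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Every threshold function of $n$ variables has a reduced ordered binary decision diagram (BDD) with $O(2^{n/2})$ nodes. It has been open since the 1990s whether a well-chosen variable order can always do substantially better. We show that it cannot. For Gaussian random weights, we determine the BDD size under all variable orders simultaneously. It lies between $1.62\cdot 2^{n/2}$ and $2.27\cdot 2^{n/2}$, and sorting the variables by absolute weight is within $0.01\%$ of optimal. The bound $\Theta(2^{n/2})$ also holds for zero-suppressed and chain-reduced diagrams. Up to a polynomial factor, it holds for free BDDs, for circuits in decomposable negation normal form, and for $(\max,+)$ circuits solving the associated knapsack problem.

## 1 Introduction

Threshold functions, also called pseudo-Boolean or knapsack constraints, compare a weighted sum of Boolean variables with a constant. Solvers often translate them into reduced ordered binary decision diagrams (BDDs) [1, 4]. The size of the result can depend exponentially on the variable order, and so it is natural to ask how much the best order can guarantee.

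Let $\mathrm{BDD}_\tau(f)$ be the number of nodes, leaves included, representing $f$ under order $\tau$. Define
$$M(n)=\max_f\,\min_\tau\,\mathrm{BDD}_\tau(f),$$
where $f$ ranges over the threshold functions of $n$ variables.

Hosaka, Takenaga, Kaneda, and Yajima [11] proved that $M(n)=O(2^{n/2})$. They matched this bound when the order is prescribed, but for the best order their lower bound was exponential only in $\sqrt n$. Takenaga, Nouzoe, and Yajima [16] narrowed the gap to
$$\Omega\big(n2^{cn^{1-\varepsilon}}\big)\;\le\; M(n)\;\le\; O(2^{n/2}). \tag{1}$$
We close it. For all sufficiently large $n$,
$$1.62\cdot 2^{n/2}\;\le\; M(n)\;\le\; 3\cdot 2^{n/2}+n. \tag{2}$$

The lower bound comes from a more precise result. Let $w_1,\dots,w_n$ be independent standard Gaussians. For $x\in\{-1,1\}^n$, let $f_w(x)=1$ exactly when $w\cdot x\ge 0$. Let $p_\tau$ be the fraction of $\sum_i w_i^2$ contributed by the first $\lfloor n/2\rfloor$ variables of order $\tau$. With probability tending to 1, every order $\tau$ satisfies
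$$\mathrm{BDD}_\tau(f_w)=(1+\epsilon_\tau)\,\frac{\pi}{\ln 4}\,\big(4p_\tau(1-p_\tau)\big)^{1/4}\,2^{n/2},\qquad |\epsilon_\tau|\le 10^{-5}. \tag{3}$$
Sorting by absolute weight is therefore nearly optimal for these functions. In the worst case, by contrast, every rule that uses only the relative order of the weights can lose an exponential factor [16].

Other representations do little better. Let $T$ denote zero-suppressed diagrams (ZDDs) [14], or the chain-reduced forms CBDD and CZDD [5]. Let $\mathrm{DNNF}(f)$ be the minimum size of a circuit for $f$ in decomposable negation normal form [7]. With probability tending to 1,
$$T_\tau(f_w)=\Theta(2^{n/2})\quad\text{for every order }\tau, \tag{4}$$
$$\mathrm{DNNF}(f_w)\ge 2^{n/2}/n^{O(1)}. \tag{5}$$
DNNF circuits simulate BDDs, free BDDs, and nondeterministic syntactic read-once branching programs with linear overhead. Equation 5 thus covers all of these models, and its exponent is optimal. The best earlier DNNF bound for a threshold function that we know of is $2^{\Omega(\sqrt n)}$, due to de Colnet [8].

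Random weights have been a source of hard knapsack instances since Chvátal [6]. Borgs, Chayes, Mertens, and Nair [2] used moments and counts of linear dependencies to prove that random signed sums near a given value form a Poisson process in the limit. We need a statement of this kind in which one draw of the weights works for exponentially many partitions of the variables at once. Proving it is the main technical step.

Section 2 expresses BDD size in terms of two interleaved lists of sums. Sections 3 and 4 analyze these lists, and Section 5 derives Equations 2–4. Section 6 proves Equation 5 and applies it to dynamic programming. We conclude with some remaining questions.

## 2 Threshold Functions and BDDs

Partition the variables into sets $A$ and $B$. We regard a sign vector on either set as a vector in $\mathbb R^n$ by padding it with zeros. Call the numbers $w\cdot u$, for $u\in\{-1,1\}^A$, the *red points*. Call the numbers $w\cdot v$, for $v\in\{-1,1\}^B$, the *blue points*. These are the two lists of the meet-in-the-middle algorithm [10]. For Gaussian weights, all of the points are distinct with probability 1.

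We have $f_w(u-v)=1$ exactly when $w\cdot u\ge w\cdot v$. The subfunctions obtained by fixing $A$ therefore form a chain under implication, and each corresponds to an interval of partial sums, as in [1]. Two assignments give the same subfunction exactly when no blue point separates their red points. Hence the number $W(A)$ of distinct subfunctions equals the number of maximal red runs in the merged, sorted list.

For example, take $w=(1,2,4,6)$ and $A=\{1,2\}$:

| Point | −10 | −3 | −2 | −1 | 1 | 2 | 3 | 10 |
|---|---|---|---|---|---|---|---|---|
| Color | blue | red | blue | red | red | blue | red | blue |

There are three red runs, and so $W(A)=3$.

Let $A_j$ consist of the first $j$ variables of order $\tau$. The quasi-reduced diagram, in which no edge skips a level, has
$$Q_\tau=\sum_{j=0}^n W(A_j)$$
nodes. For any weights and any threshold, the description by runs gives
$$W(A_j)\le\min(2^j,\;2^{n-j}+1). \tag{6}$$
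Summing gives $Q_\tau\le 3\cdot2^{n/2}+n$. This is the known upper bound in Equation 2.

The BDD omits those subfunctions at $A_j$ that do not depend on the next variable $x_i$. The partial sum for such a subfunction lies in a gap of length at least $2|w_i|$ among the blue points for $A_{j+1}$, and the gap determines the subfunction. Counting the two unbounded gaps, there are at most $\|w\|_1/|w_i|+2$ possibilities. Thus
$$0\le Q_\tau-\mathrm{BDD}_\tau(f_w)\le\sum_i\big(\|w\|_1/|w_i|+2\big). \tag{7}$$

## 3 Random Weights

We use three standard facts.

**F1.** If $v_1,\dots,v_t$ are linearly independent integer vectors, then $|w\cdot v_j|\le\varepsilon$ holds for all $j$ with probability at most $\varepsilon^t$. Indeed, their Gram determinant is at least 1, and so the joint density of the $w\cdot v_j$ is at most $(2\pi)^{-t/2}$.

**F2.** The elements of a subspace of dimension $D$ are determined by some $D$ coordinates. In particular, the subspace contains at most $2^D$ sign vectors [15].

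**F3.** A linear combination of independent uniform signs with at least $t$ nonzero coefficients takes any given value with probability at most $t^{-1/2}$ [9].

Fix a constant $H\ge1$. Call $A$ *balanced* if $|A|=n/2+h$ with $|h|\le H$, and let $B$ be its complement. Define
$$\eta=\sqrt n\,2^{-n/2},\qquad R=2^{\sqrt n},\qquad a^2=\frac1n\sum_{i\in A}w_i^2,\qquad b^2=\frac1n\sum_{i\in B}w_i^2 .$$
Here $\eta$ is the scale of the gaps between neighboring points. Implied constants and $o(\cdot)$ terms below may depend on fixed parameters such as $H$, but never on $A$ or $\tau$.

The following four properties hold with probability $1-o(1)$.

**P1.** Every weight satisfies $n^{-2}\le|w_i|\le\ln n$.

This follows from a union bound. It makes the right side of Equation 7 polynomial in $n$.

**P2.** We have $\sum_i w_i^2=(1+o(1))n$. The $\lfloor n/2\rfloor$ weights smallest in absolute value contribute a fraction $p_0+o(1)$ of this sum, where $p_0=0.0713\ldots$

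This is the law of large numbers, with $p_0=\mathbb E[w_1^2;\,|w_1|\le\mu]$ and $\mu=0.6744\ldots$ the median of $|w_1|$. It follows that $a,b\in[1/4,1]$ for every balanced $A$.

**P3.** Every nonzero $\delta\in\{-1,0,1\}^n$ with at most $n/20$ nonzero entries satisfies $|w\cdot\delta|>n\eta$.

There are at most $2^{0.34n}$ such vectors, and so F1 and a union bound suffice.

**P4.** For an absolute constant $c>0$, every balanced $A$ and every real $|s|\le R$ satisfy
$$\prod_{i\in A}|\cos(sw_i)|\le\exp\big(-cn\min(s^2,1)\big).$$

For $|s|\le1$, note that with high probability at least $3n/4$ weights satisfy $0.1\le|w_i|\le2$. A balanced set contains at least $n/5$ of these, and $|\cos y|\le e^{-y^2/8}$ for $|y|\le2$.

For a fixed $|s|\ge1$, the density of $sw_i$ modulo $\pi$ is at most
$$\frac1\pi\Big(1+2\sum_{j\ge1}e^{-2j^2}\Big)<\frac12 .$$
Hence $sw_i$ is within $0.1$ of $\pi\mathbb Z$ with probability at most $0.1$. Except with probability $e^{-\Omega(n)}$, at least $3n/4$ of the values $sw_i$ are farther away than this. Take a union bound over a grid of spacing $1/n$, which has $2^{o(n)}$ points. By P1, moving to the nearest grid point changes each $sw_i$ by $o(1)$. Thus, for every $1\le|s|\le R$, at least $n/5$ factors of the product are at most $\cos(0.05)$.

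Real weights are only a convenience. With probability $1-O(n^{-1/2})$, every input has $|w\cdot x|>2^{-n}$. Rounding each $n2^nw_i$ to the nearest integer then defines the same function, using weights of $n+O(\log n)$ bits.

## 4 Spacing of the Partial Sums

Let $\varphi_\sigma$ be the centered Gaussian density with standard deviation $\sigma$. For a balanced set $A$, define
$$\rho(z)=2^h\varphi_a(z),\qquad \beta(z)=2^{-h}\varphi_b(z).$$
These will be the densities of red and blue points near $z\sqrt n$, per interval of length $\eta$.

Fix $k,l\ge1$ and put $q=k+l-1$. A *configuration* consists of $k$ red vectors $y_1,\dots,y_k\in\{-1,1\}^A$ and $l$ blue vectors $y_{k+1},\dots,y_{q+1}\in\{-1,1\}^B$. Let $V$ be the $q\times n$ matrix with rows $y_j-y_1$, for $2\le j\le q+1$. The vector $Vw$ gives the relative positions of the corresponding points. For $F:\mathbb R^q\to\mathbb R$, let $N_F(A)$ be the sum of $F(Vw/\eta)$ over all configurations of distinct vectors.

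This section proves the following estimate. Let $F$ be a fixed smooth function of compact support, or the indicator of a fixed bounded polytope. With probability $1-o(1)$, every balanced $A$ satisfies
$$2^{-n/2}N_F(A)=\Big(\int_{\mathbb R^q}F\Big)\int_{\mathbb R}\rho^k\beta^l\,dz+o(1). \tag{8}$$
The last integral is uniformly bounded, by P2. Indicators can be approximated from above and below by smooth functions, and so it suffices to treat smooth $F$.

Call a configuration *regular* if any two vectors of the same color differ in more than $n/20$ coordinates. By P3, every configuration contributing to $N_F(A)$ is regular when $n$ is large. Let $\mathbb E_V$ denote expectation over a uniformly random configuration. There are $2^{(q+1)n/2+(k-l)h}$ configurations, and so
$$2^{-n/2}N_F(A)=2^{(k-l)h}\,n^{q/2}\;\mathbb E_V\big[\eta^{-q}F(Vw/\eta)\,\mathbf 1_{\rm regular}\big]. \tag{9}$$

Write $\hat F(\xi)=\int F(y)e^{-i\xi\cdot y}dy$. Fourier inversion gives $\eta^{-q}F(y/\eta)=L(y)+\psi(y)$, where
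$$L(y)=\frac1{(2\pi)^q}\int_{|\xi|\le R}\hat F(\eta\xi)e^{i\xi\cdot y}d\xi,\qquad
\psi(y)=\frac1{(2\pi)^q}\int_{|\xi|>R}\hat F(\eta\xi)e^{i\xi\cdot y}d\xi .$$
Both functions are real, and $|L|=O(R^q)=2^{o(n)}$. Hence, for a constant $C$,
$$|\psi(y)|\le2^{o(n)}\big(1+\eta^{-q}\,\mathbf 1_{|y|\le C\eta}\big). \tag{10}$$
We will see that $L$ supplies the main term of Equation 8, while $\psi$ is negligible.

### 4.1 Low Frequencies

A random configuration is irregular with probability $2^{-\Omega(n)}$. Since $|L|\le2^{o(n)}$, we can drop the regularity condition from the contribution of $L$.

Write $\xi=(\xi_2,\dots,\xi_{q+1})$ and $\xi_1=-\sum_{j\ge2}\xi_j$. Then
$$\mathbb E_V\,e^{i\xi\cdot Vw}=\prod_{j\le k}\prod_{r\in A}\cos(\xi_jw_r)\;\prod_{j>k}\prod_{r\in B}\cos(\xi_jw_r).$$
By P4, the part of the ball $|\xi|\le R$ in which $|\xi_j|>1$ for some $j\ge2$ contributes $2^{-\Omega(n)}$. On the rest, the product has absolute value at most $e^{-cn|\xi|^2}$.

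Substitute $\xi=\zeta/\sqrt n$. Let $\sigma_j=a$ for $j\le k$ and $\sigma_j=b$ otherwise. For bounded $\zeta$, properties P1 and P2 show that the product equals $\exp(-\frac12\sum_j\sigma_j^2\zeta_j^2)+o(1)$. Also, $\hat F(\eta\xi)=\int F+o(1)$. The bound $e^{-c|\zeta|^2}$ controls the tails uniformly in $A$. Therefore
$$n^{q/2}\,\mathbb E_V L(Vw)=\Big(\int F\Big)\frac1{(2\pi)^q}\int_{\mathbb R^q}\exp\Big(-\frac12\sum_{j=1}^{q+1}\sigma_j^2\zeta_j^2\Big)d\zeta+o(1).$$

The coefficient of $\int F$ is the density at zero of $(g_j-g_1)_{j\ge2}$, for independent centered Gaussians $g_j$ with standard deviations $\sigma_j$. It equals $\int\varphi_a^k\varphi_b^l\,dz$. Multiplying by $2^{(k-l)h}$ gives the main term of Equation 8.

### 4.2 Linear Dependencies

Let $U\subseteq\mathbb R^n$ be a fixed subspace of bounded dimension. The *deficiency* of a configuration over $U$ is the dimension of $\{\xi:V^{\mathsf T}\xi\in U\}$. For every integer $e\ge1$, we claim that
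$$\Pr_V[\text{regular, with deficiency }e]\le2^{-en/2-n/20+o(n)}. \tag{11}$$

Let $U_A$ be the projection of $U$ onto the coordinates in $A$, and define
$$\mathcal R_A=\Big\{\alpha\in\mathbb R^k:\ \sum_{j\le k}\alpha_jy_j\in U_A\Big\}.$$
Define $\mathcal R_B$ likewise for the blue vectors. Let $e_A$ and $e_B$ be their dimensions.

Expose the red vectors in turn. Call one *dependent* if it lies in the span of $U_A$ and the earlier ones. There are exactly $e_A$ dependent vectors. By F2, each vector is dependent with conditional probability $O(2^{-n/2})$. The blue vectors are independent of the red ones and obey the same bound. Thus any given values of $e_A$ and $e_B$ occur with probability $O(2^{-(e_A+e_B)n/2})$.

A combination of the rows of $V$ is a combination of the $y_j$ whose coefficients sum to zero. Hence $e$ is at most the dimension of the zero-sum subspace of $\mathcal R_A\oplus\mathcal R_B$. If $e_A+e_B>e$, the preceding bound is already strong enough.

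Otherwise $e_A+e_B=e$, and all elements of both $\mathcal R_A$ and $\mathcal R_B$ have sum zero. By symmetry, assume $e_A\ge1$. Fix the set $I$ of indices of red vectors that are not dependent. Any dependent red vector has the form
$$y=\sum_{j\in I}\alpha_jy_j+u,\qquad \sum_{j\in I}\alpha_j=1,\quad u\in U_A. \tag{12}$$
By regularity, it differs from each of these $y_j$ in more than $n/20$ coordinates.

We bound the probability that $(y_j)_{j\in I}$ admits any such sign vector $y$, using a device from the study of random sign matrices [13, 15]. By F2, a bounded set of coordinates determines the elements of $U_A\oplus\operatorname{span}(y_j:j\in I)$. Specify these coordinates, together with the entries of $y$ and the $y_j$ on them. There are $n^{O(1)}$ choices, and each determines $\alpha$ and $u$. On every remaining coordinate, the right side of Equation 12 must equal $\pm1$. There are two cases.

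**Case 1:** At least two of the $\alpha_j$ are nonzero. Each remaining coordinate succeeds with probability at most $3/4$, independently. The total probability is $O((3/4)^{n/2})=O(2^{-n/20})$.

**Case 2:** Exactly one $\alpha_j$ is nonzero. Then $y=y_j+u$, and $u$ has more than $n/20$ nonzero entries. Each of these forces the corresponding entry of $y_j$. The probability is again $O(2^{-n/20})$.

Given $(y_j)_{j\in I}$, the dependent red vectors still cost a factor $O(2^{-e_An/2})$. The blue vectors cost $O(2^{-e_Bn/2})$. Multiplying the three bounds proves Equation 11.

### 4.3 High Frequencies

Fix a balanced $A$, and let $Y=\mathbb E_V[\psi(Vw)\mathbf 1_{\rm regular}]$, a function of $w$. Take the even constant $t=2^{120q+12}$. We show that
$$\mathbb E_w\,Y^t\le2^{-3n+o(n)}. \tag{13}$$
Here $w$ has its full Gaussian distribution, with no conditioning on P1–P4.

Expand the power using independent configurations $V_1,\dots,V_t$. We must bound the average of
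$$J=\mathbb E_w\prod_{j=1}^t\psi(V_jw),$$
where tuples containing an irregular configuration count as zero. A *relation* is a linear dependency among the $tq$ rows of these matrices. Let $d$ be the dimension of the space of relations.

Apply Equation 10 to each factor and expand the product. Any $r$ of the matrices together have rank at least $rq-d$. By F1, the corresponding term has expectation at most $2^{o(n)}\eta^{-d}$. Thus we always have
$$|J|\le2^{dn/2+o(n)}.$$

We divide the regular tuples into three cases, treating each value of $d$ separately:

| Case | Condition | Bound on $\lvert J\rvert$ | Bound on probability |
|---|---|---|---|
| 1 | Some $V_j$ occurs in no relation | $2^{-n^2+O(n)}$ | $1$ |
| 2 | Not Case 1, and $d\ge60q$ | $2^{dn/2+o(n)}$ | $2^{-dn/2-3n+o(n)}$ |
| 3 | Not Case 1, and $d<60q$ | $2^{30qn+o(n)}$ | $O(t^{-n/4})$ |

The entries are justified as follows.

**Case 1:** Let $U$ be the span of the rows of the other matrices, and choose a basis of $U$ from those rows. This basis and the rows of $V_j$ form a linearly independent family of integer vectors. Its Gram matrix has determinant at least 1 and trace $O(n)$, and so its least eigenvalue is at least $n^{-C'}$ for a constant $C'$. Hence
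$$\operatorname{dist}(V_j^{\mathsf T}\xi,U)^2\ge n^{-C'}|\xi|^2 .$$
Condition on the orthogonal projection of $w$ onto $U$. This fixes the other factors, whose product has absolute value at most $2^{O(n)}$. By the formula for a Gaussian characteristic function, the conditional expectation of $\psi(V_jw)$ has absolute value at most
$$O(1)\int_{|\xi|>R}\exp\big(-n^{-C'}|\xi|^2/2\big)\,d\xi\le2^{-n^2}.$$
The last inequality holds because $R$ grows faster than any polynomial.

**Case 2:** Expose the configurations in turn. The number $d$ is the sum of their deficiencies, each taken over the span of the earlier rows. Each deficiency is at most $q$, and so at least 60 of them are positive. There are only boundedly many sequences of deficiencies. Applying Equation 11 at each step gives the stated probability.

**Case 3:** A real vector space is not a finite union of proper subspaces. Hence a single relation involves all $t$ configurations. The space of relations is determined by the set of distinct columns of the stacked matrix, and these lie in $\{-2,\dots,2\}^{tq}$. We can therefore choose this relation from a finite list depending only on $t$ and $q$.

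Fix a relation from the list, and rewrite it in terms of the sign vectors. Each configuration contributes at least two nonzero coefficients, since its coefficients sum to zero. One of the two colors thus has at least $t$ nonzero coefficients. By F3, the relation holds at each coordinate of that color with probability at most $t^{-1/2}$. There are at least $n/2-H$ such coordinates, and they are independent. This gives the bound $O(t^{-n/4})$.

Since $t^{-n/4}=2^{-30qn-3n}$, every case contributes at most $2^{-3n+o(n)}$. This proves Equation 13.

Markov's inequality now gives $\Pr[|Y|>n^{-q}]\le2^{-3n+o(n)}$. There are at most $2^n$ sets $A$. With probability $1-o(1)$, the contribution of $\psi$ to Equation 9 is therefore $O(n^{-q/2})$ for all of them. This completes the proof of Equation 8.

## 5 BDD Size Bounds

### 5.1 A Single Level

We first show that, with probability $1-o(1)$, every balanced $A$ satisfies
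$$2^{-n/2}\,W(A)=\int\frac{\rho\beta}{\rho+\beta}\,dz+o(1). \tag{14}$$

Let $G$ count the pairs consisting of a blue point immediately followed by a red point. Then $W(A)$ is either $G$ or $G+1$. For a constant $\Lambda\ge1$, let $G_\Lambda$ count those pairs whose distance is at most $\Lambda\eta$.

Let $S_j$ count the ways to choose a blue point, a red point at most $\Lambda\eta$ to its right, and a set of $j$ points between them. Suppose $i$ of the intermediate points are red. We apply Equation 8 with $k=i+1$ and $l=j-i+1$ to a polytope of volume $\int_0^\Lambda s^jds$. Dividing by $i!(j-i)!$ and summing over $i$ gives
$$2^{-n/2}S_j=\int_{\mathbb R}\int_0^\Lambda\rho\beta\,\frac{(s(\rho+\beta))^j}{j!}\,ds\,dz+o(1).$$

By the Bonferroni inequalities, $G_\Lambda$ lies between any two consecutive partial sums of $\sum_j(-1)^jS_j$. The function $\rho+\beta$ is bounded uniformly in $A$, and so the series of main terms converges uniformly. Any fixed accuracy therefore needs only finitely many applications of Equation 8. We obtain
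$$2^{-n/2}G_\Lambda=\int\frac{\rho\beta}{\rho+\beta}\big(1-e^{-\Lambda(\rho+\beta)}\big)\,dz+o(1).$$

It remains to remove the cutoff. The exponential term in the integrand is at most $\rho e^{-\Lambda\rho}\le\sqrt{\rho/\Lambda}$, which integrates to $O(\Lambda^{-1/2})$.

The pairs counted by $G-G_\Lambda$ span disjoint intervals longer than $\Lambda\eta$. At most $2\Lambda^{-1/2}2^{n/2}$ of these fit inside $[-\sqrt{\Lambda n},\sqrt{\Lambda n}]$. Each of the others has an endpoint outside this range. By Chebyshev's inequality, there are at most $(2^{|A|}+2^{|B|})/\Lambda$ such points. Hence $G-G_\Lambda=O(\Lambda^{-1/2}2^{n/2})$. Since $\Lambda$ was arbitrary, Equation 14 follows.

### 5.2 Summing over Levels

Consider any order $\tau$, and let $a$ and $b$ be the values for its first $\lfloor n/2\rfloor$ variables. By P1, the values for each of its other balanced prefixes differ from these by $o(1)$. By P2, we can use the same $a$ and $b$ in Equation 14 for all of these prefixes.

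By Equation 6, the levels with $|h|>H$ contain $O(2^{n/2-H}+n)$ nodes in total, with an absolute implied constant. The integral in Equation 14 is at most $2^{-|h|}$. Since $H$ can be arbitrarily large, Equation 7 gives
$$2^{-n/2}\,\mathrm{BDD}_\tau(f_w)=\int\sqrt{\varphi_a\varphi_b}\;\sum_{h\in\mathbb Z-n/2}\frac{1}{2^{h+\theta}+2^{-h-\theta}}\;dz+o(1), \tag{15}$$
where $\theta=\theta(z)$ is defined by $2^\theta=\sqrt{\varphi_a(z)/\varphi_b(z)}$.

The sum is almost independent of $\theta$. For every real $\theta$, Poisson summation gives
$$\sum_{h\in\mathbb Z}\frac1{2^{h+\theta}+2^{-h-\theta}}=\frac{\pi}{\ln4}\Big(1+2\sum_{j\ge1}\frac{\cos(2\pi j\theta)}{\cosh(\pi^2j/\ln2)}\Big).$$
The expression in parentheses differs from 1 by less than $3\cdot10^{-6}$. The remaining integral is
$$\int\sqrt{\varphi_a\varphi_b}\,dz=\sqrt{\frac{2ab}{a^2+b^2}}=\big(4p_\tau(1-p_\tau)\big)^{1/4}.$$
It is bounded away from zero, and so Equation 3 follows.

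By P2, every order has $p_0-o(1)\le p_\tau\le1-p_0+o(1)$. Sorting by absolute weight attains an endpoint of this range. The coefficient of $2^{n/2}$ in Equation 3 is then $1.625\ldots$, while its maximum, at $p_\tau=1/2$, is $2.266\ldots$ This proves the lower bound in Equation 2. It also shows that sorting is within a factor of $1.0001$ of the best order.

### 5.3 Zero Suppression and Chain Reduction

In a ZDD, a variable skipped by an edge must be false. Chain-reduced diagrams allow a node to span consecutive levels. A CBDD node branches on the OR of the variables in its span, while a CZDD node branches on the last of them and ignores the others.

A ZDD is obtained by deleting nodes from the quasi-reduced diagram. For a fixed order, a CBDD is no larger than the BDD, and a CZDD is no larger than the ZDD [5]. All three therefore have at most $Q_\tau=O(2^{n/2})$ nodes.

For the lower bound, let $A$ be the first $\lfloor n/2\rfloor$ variables. Given an assignment to $A$, follow the diagram until reaching a leaf or a node that needs a variable of $B$. A violated zero constraint sends the evaluation to leaf 0. At a CBDD node spanning the cut, evaluation stops only if all of that node's variables in $A$ are false.

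In each representation, the stopping node determines the subfunction on $B$. There are thus at least $W(A)-1$ nodes other than leaf 0. Equation 14 and P2 give $W(A)=\Omega(2^{n/2})$, proving Equation 4.

## 6 Unordered Representations

Without a fixed order, different inputs can use different partitions of the variables. We therefore need to bound the number of partial sums in every short interval, and not only in a typical one.

### 6.1 Sums in a Short Interval

Let $m=\lceil n/2\rceil$ and $K=2^{22}$. We show that, with probability $1-o(1)$, every $A$ with $|A|\le m$ and every interval $E$ of length $\eta$ satisfy
$$\#\{u\in\{-1,1\}^A:\ w\cdot u\in E\}\le n(2n)^K. \tag{16}$$
We can assume $|A|=m$, by adding variables with fixed signs. Put $\varepsilon=2^{-m-8}$. Since $\eta\le n\varepsilon$ for large $n$, it suffices to prove a bound of $(2n)^K$ for intervals of length $\varepsilon$.

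Call an affinely independent tuple $u_0,\dots,u_r\in\{-1,1\}^A$ *close* if $|w\cdot(u_j-u_0)|\le\varepsilon$ for all $j$. By F1, this has probability at most $\varepsilon^r$. For $r=\lceil m/2\rceil$, the expected number of close tuples, over all $A$, is at most
$$2^{2m}\,2^{m(r+1)}\varepsilon^r=2^{3m-8r}\le2^{-m}.$$
We can therefore assume that every close tuple has $r<m/2$.

Call an affinely independent tuple *special* if some sign vector $y$ equals $\sum_j\alpha_ju_j$, where $\sum_j\alpha_j=1$ and more than $K$ of the $\alpha_j$ are nonzero. We count special tuples as in Section 4.2.

View the tuple as an $(r+1)\times m$ matrix. Some $r$ of its columns, together with the all-ones vector, form a basis of $\mathbb R^{r+1}$. Choose the positions of these columns, their entries, and the corresponding entries of $y$. This determines $\alpha$. Every other column must have inner product $\pm1$ with $\alpha$. By F3, at most a fraction $2K^{-1/2}=2^{-10}$ of the possible columns qualify.

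For each $r<m/2$, the expected number of close special tuples, over all $A$, is thus at most
$$2^{2m}\cdot2^m2^r\cdot2^{m(r+1)}\,2^{-10(m-r)}\cdot\varepsilon^r\le2^{4m-10(m-r)}\le2^{-m}.$$
With probability $1-o(1)$, there are none for any such $r$.

Now choose an affine basis among the sign vectors whose sums lie in an interval of length $\varepsilon$. It is close, and hence not special. Each of these sign vectors therefore lies in the span of at most $K$ basis elements. There are at most $n^K$ such spans, and each contains at most $2^K$ sign vectors by F2. This proves Equation 16.

### 6.2 Decomposable Circuits

A DNNF circuit is built from literals and constants using binary AND and OR gates. The two inputs of each AND gate must mention disjoint sets of variables. At the cost of a factor $O(n)$ in size, we can assume that the inputs of each OR gate mention the same variables, and that the output mentions all variables. It suffices to conjoin the tautology $x_i\vee\neg x_i$ wherever $x_i$ is missing.

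We use a three-part form of the rectangle method [3], applied to inputs near the threshold as in [8]. Define
$$X=\{x:\ 0\le w\cdot x\le\eta\}.$$
Equation 8 with $k=l=1$ gives $|X|=((2\pi)^{-1/2}+o(1))\,2^{n/2}$.

For each $x\in X$, walk down from the output. At an OR gate, move to an input that is true on $x$. At an AND gate, move to an input mentioning more than $m$ variables, if there is one. The walk ends at an AND gate $g$ that is true on $x$ and mentions more than $m$ variables.

Let $D_1$ and $D_2$ be the variable sets of the two inputs of $g$, and let $D_3$ contain the remaining variables. All three sets have size at most $m$.

Suppose the walks for $x,y\in X$ end at the same gate $g$. Form a hybrid input by copying each $D_j$ from either $x$ or $y$. Both inputs of $g$ remain true. Now follow back up the walk of whichever input supplied $D_3$. At every AND gate on this walk, the other input mentions only variables of $D_3$, and so it also remains true. The circuit therefore accepts the hybrid.

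Taking $D_j$ from $x$ and the rest from $y$ gives
$$\sum_{i\in D_j}w_i(x_i-y_i)\ge-w\cdot y\ge-\eta .$$
The same holds with $x$ and $y$ exchanged. For each $j$, the partial sums over $D_j$ of all inputs ending at $g$ thus lie in an interval of length $\eta$. By Equation 16, at most $n^3(2n)^{3K}$ elements of $X$ end at any one gate. Dividing $|X|$ by this number proves Equation 5.

### 6.3 Dynamic Programming

Let $c_i$ be the absolute values of the integer weights from Section 3. Set $z_i=1$ when $x_i$ and $w_i$ have opposite signs, and $z_i=0$ otherwise. Then $f_w$ accepts exactly the feasible set of a knapsack:
$$\mathcal K=\Big\{z\in\{0,1\}^n:\ \sum_ic_iz_i\le\tfrac12\sum_ic_i\Big\}.$$

Consider a circuit of binary $\max$ and $+$ gates whose inputs are the constant 0 and profits $v_1,\dots,v_n$. Suppose it computes $\max_{z\in\mathcal K}v\cdot z$ for all nonnegative $v$. Such circuits model pure dynamic programming [12]. A longest-path computation on the quasi-reduced diagram uses $O(2^{n/2})$ gates. A standard conversion shows that $2^{n/2}/n^{O(1)}$ gates are necessary.

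Discard unused gates, and expand the circuit formally as $\max_{u\in P}v\cdot u$, with $P\subseteq\mathbb N^n$. Taking $v$ to be a unit vector shows that $P\subseteq\{0,1\}^n$. The two inputs of each $+$ gate therefore mention disjoint variables. Taking $v=z\in\{0,1\}^n$ shows that $z\in\mathcal K$ exactly when $z\le u$ for some $u\in P$.

Now replace $+$ by AND, $\max$ by OR, $v_i$ by $z_i\vee\neg z_i$, and 0 by true. Conjoin $\neg z_i$ to an input of an OR gate whenever only the other input mentions $z_i$. Do the same at the output for any variable it does not mention. By induction, each gate accepts exactly the assignments to its variables that lie below one of its vectors.

The result is a DNNF circuit for $\mathcal K$, larger by a factor of at most $O(n)$. Equation 5 gives the claimed bound.

## 7 Further Work

Equation 2 determines $M(n)$ to within a factor smaller than two, and it would be interesting to find the best constant. Our hard functions have short integer weights and are easy to sample, but we have no deterministic polynomial-time construction attaining the exponent $n/2$. Finally, the polynomial lost in Equation 5 has a very large degree, which we have not tried to optimize. We do not know whether free BDDs or DNNF circuits can save more than a constant factor in the worst case.

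## References

1. I. Abío, R. Nieuwenhuis, A. Oliveras, E. Rodríguez-Carbonell, and V. Mayer-Eichberger. A new look at BDDs for pseudo-Boolean constraints. *J. Artificial Intelligence Research* 45, 2012.
2. C. Borgs, J. Chayes, S. Mertens, and C. Nair. Proof of the local REM conjecture for number partitioning. I: Constant energy scales. *Random Structures & Algorithms* 34, 2009.
3. S. Bova, F. Capelli, S. Mengel, and F. Slivovsky. Knowledge compilation meets communication complexity. *IJCAI*, 2016.
4. R. E. Bryant. Graph-based algorithms for Boolean function manipulation. *IEEE Trans. Computers* C-35, 1986.
5. R. E. Bryant. Chain reduction for binary and zero-suppressed decision diagrams. arXiv:1710.06500, 2017.
6. V. Chvátal. Hard knapsack problems. *Operations Research* 28, 1980.
7. A. Darwiche. Decomposable negation normal form. *J. ACM* 48, 2001.
8. A. de Colnet. A lower bound on DNNF encodings of pseudo-Boolean constraints. arXiv:2101.01953, 2021.
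9. P. Erdős. On a lemma of Littlewood and Offord. *Bull. Amer. Math. Soc.* 51, 1945.
10. E. Horowitz and S. Sahni. Computing partitions with applications to the knapsack problem. *J. ACM* 21, 1974.
11. K. Hosaka, Y. Takenaga, T. Kaneda, and S. Yajima. Size of ordered binary decision diagrams representing threshold functions. *Theoretical Computer Science* 180, 1997.
12. S. Jukna. *Tropical Circuit Complexity: Limits of Pure Dynamic Programming*. Springer, 2023.
13. J. Kahn, J. Komlós, and E. Szemerédi. On the probability that a random ±1-matrix is singular. *J. Amer. Math. Soc.* 8, 1995.
14. S. Minato. Zero-suppressed BDDs for set manipulation in combinatorial problems. *DAC*, 1993.
15. A. M. Odlyzko. On subspaces spanned by random selections of ±1 vectors. *J. Combinatorial Theory A* 47, 1988.
16. Y. Takenaga, M. Nouzoe, and S. Yajima. Size and variable ordering of OBDDs representing threshold functions. *COCOON*, LNCS 1276, 1997.
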